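\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Remark}{Remark}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\bd}{\mathbf d}
\allowdisplaybreaks

\title{The Exact Memory-Rate Tradeoff of Coded Caching with Persistent Security for Any Number of Users}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In secure coded caching, each of $K$ users must recover one of $N$ files and learn nothing about the others. The optimal memory-rate tradeoff is known for three users and is open for more. We determine it for every $K\ge3$ and $N\ge 1+K(K-1)/2$ under one further requirement, which the standard secret-sharing scheme already meets: a file that nobody requests stays secret when the placement is used for many deliveries. Placement and delivery may be arbitrary nonlinear maps. The converse rests on a new entropy inequality for a staircase of shifted demands. The same inequality applies to coded caching without security. There it shows that the Maddah-Ali--Niesen scheme is exactly optimal, for every $K$, among all schemes that encode each file separately ($N\ge K$), and among all schemes whose broadcast depends only on the requested files ($N\ge K(K+1)/2$). Without the further requirement the exact secure tradeoff remains open, and we determine the memory to within a factor of two for large libraries.
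\end{abstract}

\section{Introduction}

Coded caching was introduced by Maddah-Ali and Niesen \cite{MAN}. A server holds $N$ files and is connected to $K$ users by a broadcast link. Each user has a cache of $M$ files, filled before the requests are known. A single broadcast of $R$ files must then let every user recover the file it asks for. The central problem is to find the least $R$ for each $M$. The scheme of \cite{MAN}, called the MAN scheme below, is optimal for $N\ge K$ if caches may hold only uncoded file symbols \cite{WTP,YMA1}. For coded caches the tradeoff is known to within a factor of about two, and for large $N$ it is known exactly when $K\le5$ \cite{YMA2}.

Ravindrakumar \emph{et al.} \cite{PCC} added the requirement that a user learn nothing about the files it did not request. They combined the MAN scheme with secret sharing and proved that the result is within a factor of 16 of optimal for $N\ge K$. Fang, Liu and Kang \cite{FLK} found both end-points of the optimal tradeoff, and a small-cache segment for two files. They later showed that the points $\big(1+\frac{(N-1)t}{K-t},\frac K{t+1}\big)$ are achievable, even with demand privacy \cite{FLKpriv}, and they determined the whole tradeoff for three users \cite{FLK3}. For $K\ge4$ the whole curve is not known.

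Security in these works concerns one delivery. A cache, however, is normally used many times. We call a secure scheme \emph{persistently secure} if, after any number of deliveries from one placement, a user still knows nothing about the files that \emph{nobody} has requested. This is a weak form of multi-round security, since it allows a user to learn files requested by others. The scheme of \cite{PCC} satisfies it without any additional key. Our contributions are as follows.

\noindent
1) We find the exact tradeoff of persistently secure coded caching for all $K\ge3$ and $N\ge1+K(K-1)/2$. The achievable points come from \cite{FLK,FLKpriv}. What is new is the converse, which assumes neither linearity nor any structure of the caches.

\noindent
2) For coded caching without security, we extend the exact optimality of the MAN scheme from uncoded placement to two classes of coded, possibly nonlinear, schemes. It follows that, for $N\ge K(K+1)/2$, a scheme can beat the MAN scheme only if it both codes across files in a cache and makes a broadcast depend on a file that nobody requested.

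\noindent
3) We do not settle the model of \cite{PCC} without persistence. For that model we show that, when the library is large, no scheme saves more than half of the memory that our curve uses above the compulsory one file.

Several ingredients of the proofs come from earlier work. Averaging over relabelings is standard \cite{Tian}, and averaged conditional informations between a cache and the files are used in \cite{WBW,YMA2}. Shifted demand vectors appear in many converses, for example in \cite{KRJ}. Conditioning on a delivery in which most users request one reference file is used in \cite{FLK,FLKpriv,FLK3}. A converse for a different restricted class of coded placements is given in \cite{Tun}. The new steps are a two-dimensional telescoping inequality (Lemma 2) and a way of charging its terms to disjoint parts of a cache (Lemmas 3 and 4).

Section \ref{sec:model} defines the model and Section \ref{sec:main} states the results. Sections \ref{sec:ach} and \ref{sec:conv} contain the achievability and converse proofs, and Section \ref{sec:concl} concludes.

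\section{System Model}\label{sec:model}

\textit{Notation}: We write $[n]=\{1,\dots,n\}$ and $[a:b]=\{a,\dots,b\}$, which is empty if $a>b$. For an index set $\cB$, $Y_{\cB}$ denotes the tuple $(Y_i)_{i\in\cB}$. All alphabets are finite, and all entropies are measured in units of the file size.

The files $W_1,\dots,W_N$, $N\ge2$, are independent and uniform on a common alphabet, so $H(W_n)=1$. The server also holds randomness $S$, of any size, that is independent of the files. In the placement phase user $k$ stores $Z_k$. In the delivery phase the users make a demand $\bd=(d_1,\dots,d_K)\in[N]^K$ and the server broadcasts $X_{\bd}$. All the $Z_k$ and $X_{\bd}$ are arbitrary functions of $(W_{[N]},S)$. Their sizes are at most $M$ and $R$ files, respectively, so $H(Z_k)\le M$ and $H(X_{\bd})\le R$. A scheme is \emph{secure} \cite{PCC} if it meets the following two conditions for all $k$ and $\bd$.

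\textit{Correctness condition:}
\begin{equation}\label{eq:dec}
H(W_{d_k}\mid Z_k,X_{\bd})=0 .
\end{equation}

\textit{Security condition:}
\begin{equation}\label{eq:sec}
I(W_{[N]\setminus\{d_k\}};Z_k,X_{\bd})=0 .
\end{equation}

For a nonempty set $\cB\subseteq[N]$, let
\[
\cF_{\cB}=\big(W_{\cB},\,(X_{\bd})_{\bd\in\cB^K}\big)
\]
collect the files in $\cB$ and all broadcasts whose requests lie in $\cB$. Including $W_{\cB}$ is only a convenience, because every user can decode it from these broadcasts. A secure scheme is \emph{persistently secure} if it also meets the following condition for all $k$ and $\cB$.

\textit{Persistence condition:}
\begin{equation}\label{eq:per}
I(W_{[N]\setminus\cB};Z_k,\cF_{\cB})=0 .
\end{equation}

A pair $(M,R)$ is achievable in a class of schemes if it is a limit of pairs attained in that class. We write $R_P^\star(M)$ for the least rate achievable with memory $M$ by persistently secure schemes. Every secure scheme has $M\ge1$ and $R\ge1$ \cite{PCC}.

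By the \emph{classical} model we mean the model with no randomness $S$ and with \eqref{eq:dec} as the only condition.

\section{Main Result}\label{sec:main}

Define the points
\begin{equation}\label{eq:points}
(M_t,R_t)=
\begin{cases}
\Big(1+\dfrac{(N-1)t}{K-t},\ \dfrac K{t+1}\Big), & t\in[0:K-2],\\[2mm]
\big((N-1)(K-1),\ 1\big), & t=K-1 .
\end{cases}
\end{equation}

{\it Theorem 1 (optimal memory-rate tradeoff):}
Let $K\ge3$ and $N\ge1+K(K-1)/2$. Then $R_P^\star(M)$ is the piecewise linear curve through $(M_0,R_0),\dots,(M_{K-1},R_{K-1})$, and $R^\star_P(M)=1$ for $M\ge M_{K-1}$.

\begin{IEEEproof}
Section \ref{sec:ach} shows that the curve is achievable. Each of its $K-1$ segments lies on one of the lower bounds of Theorem 2, and the assumption on $N$ makes all of those bounds apply.
\end{IEEEproof}

{\it Theorem 2 (converse for each segment):}
Let $K\ge3$. If $t\in[K-2]$ and $N-1\ge(K-t)(K-t+1)/2$, then every persistently secure scheme satisfies
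\begin{equation}\label{eq:facet}
(K-t)(K-t+1)\,\frac{M-1}{N-1}+t(t+1)(R-1)\ \ge\ 2t(K-t).
\end{equation}
For every $N\ge2$, it also satisfies
\begin{equation}\label{eq:last}
M+(K-1)\Big(\frac{K(N-1)}2-1\Big)(R-1)\ \ge\ (N-1)(K-1).
\end{equation}
Equality holds in \eqref{eq:facet} at the points $t-1$ and $t$ of \eqref{eq:points}, and in \eqref{eq:last} at the points $K-2$ and $K-1$.

\begin{IEEEproof}
The equalities follow by substitution. For the bounds, we consider $t$ deliveries in which the same $K-t$ files are requested by a block of users that moves one step at a time. Their entropies telescope and leave $K-t$ terms involving one cache each. Persistence lets us add these terms without counting any part of a cache twice. The details are in Section \ref{sec:c2}.
\end{IEEEproof}

\begin{Remark}
For $K=3$, Theorem 1 requires $N\ge4$, and the bounds read $3M+(N-1)R\ge3N$ and $M+(3N-5)R\ge5N-7$. These are the range and the inequalities found in \cite{FLK3} without persistence. For smaller libraries, Theorem 2 still gives the exact tradeoff for all $M\ge M_{t-1}$, whenever $t\in[K-2]$ and $N-1\ge(K-t)(K-t+1)/2$.
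\end{Remark}

{\it Theorem 3 (optimality of the MAN scheme beyond uncoded placement):}
In the classical model, suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $N\ge K$, and each cache has the form $Z_k=(Z_{k,1},\dots,Z_{k,N})$, where $Z_{k,n}$ is an arbitrary function of $W_n$. The delivery is unrestricted.
\item[(b)] $N\ge K(K+1)/2$, and each $X_{\bd}$ is an arbitrary function of $W_{d_1},\dots,W_{d_K}$. The placement is unrestricted.
\end{enumerate}
Then
\begin{equation}\label{eq:man}
K(K+1)\frac MN+t(t+1)R\ \ge\ t(2K-t+1),\qquad t\in[K].
\end{equation}
Consequently, in each class the optimal tradeoff is the piecewise linear curve through $\big(\frac{Nt}K,\frac{K-t}{t+1}\big)$, $t\in[0:K]$.

\begin{IEEEproof}
The MAN scheme attains this curve \cite{MAN} and belongs to both classes. Bound \eqref{eq:man} is tight at its points $t-1$ and $t$. The bound is proved in Section \ref{sec:c3}.
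\end{IEEEproof}

\begin{Remark}
Class (a) contains all uncoded placements, so Theorem 3 includes the worst-case result of \cite{WTP,YMA1} for $N\ge K$. Some condition on $N$ is needed in (b), since the scheme with $(M,R)=(1/2,1)$ for $N=K=2$ in \cite{MAN} lies below the curve. The proof uses \eqref{eq:dec} only finitely often. By Fano's inequality, Theorem 3 therefore also holds when the error probability merely vanishes with the file size.
\end{Remark}

{\it Theorem 4 (secure schemes without persistence):}
Let $K\ge4$ and $N\ge1+(K-1)(K-2)$. For $R\in[1,K]$, let $\bar M(R)$ be the memory at rate $R$ on the piecewise linear curve through the points \eqref{eq:points}. Then every secure scheme of rate $R$ satisfies
\[
M-1\ \ge\ \tfrac12\big(\bar M(R)-1\big).
\]

\begin{IEEEproof}
We apply the same telescoping to groups of files and bound each remaining term by a whole cache. See Section \ref{sec:c4}.
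\end{IEEEproof}

\section{Achievability Proof}\label{sec:ach}

We start from the scheme of \cite{PCC} and store only differences of shares, following the idea of \cite{FLK,FLKpriv}. We give the construction in full because \eqref{eq:per} has to be checked.

Fix $t\in[0:K-1]$ and put $u=\binom{K-1}t$. Below, $\cL$ ranges over the $t$-subsets of $[K]$ and $\cV$ over the $(t+1)$-subsets. Let $W_n\in\mathbb F_q^{u}$, with $q\ge\binom Kt$. Choose vectors $\mathbf g_{\cL}\in\mathbb F_q^u$ as the columns of a Vandermonde matrix, so that any $u$ of them are linearly independent. Independently for each $n$, draw shares $T_n=(T_n^{\cL})_{\cL}$ uniformly subject to
\[
\sum_{\cL}\mathbf g_{\cL}T_n^{\cL}=W_n .
\]
Exactly $u$ sets $\cL$ omit a given user $k$. Hence the shares $(T_n^{\cL})_{\cL\ni k}$ are independent of $W_n$. Also draw independent uniform keys $S_{\cV}\in\mathbb F_q$.

\emph{Delivery.} The broadcast consists of the symbols
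\[
X_{\cV}=S_{\cV}+\sum_{j\in\cV}T_{d_j}^{\cV\setminus\{j\}},
\]
so $R=\binom K{t+1}/u=K/(t+1)$. For each user $k$,
\[
\sum_{\cL\not\ni k}\mathbf g_{\cL}X_{\cL\cup\{k\}}=W_{d_k}+\Phi_k(\bd),
\]
where
\[
\Phi_k(\bd)=\sum_{\cL\not\ni k}\mathbf g_{\cL}\Big(S_{\cL\cup\{k\}}+\sum_{j\in\cL}T_{d_j}^{(\cL\cup\{k\})\setminus\{j\}}\Big)-\sum_{\cL\ni k}\mathbf g_{\cL}T^{\cL}_{d_k}.
\]
Every share and key in $\Phi_k(\bd)$ has an index set that contains $k$.

\emph{Placement.} User $k$ stores $\Phi_k(N,\dots,N)$ and the differences $T_n^{\cL}-T_N^{\cL}$ for $n\in[N-1]$ and $\cL\ni k$. These determine $\Phi_k(\bd)$ for every $\bd$, so \eqref{eq:dec} holds. The memory is $1+(N-1)t/(K-t)$.

\emph{Security.} Let $\tilde Z_k$ consist of all shares and keys whose index set contains $k$, as in the cache of \cite{PCC}. Then $Z_k$ is a function of $\tilde Z_k$. If $k\in\cV$, then $X_{\cV}$ is a function of $(\tilde Z_k,T_{d_k})$. The remaining $X_{\cV}$ are masked by distinct keys outside $\tilde Z_k$, so they are independent of $\tilde Z_k$ and of all the shares. Since $(\tilde Z_k,T_{d_k})$ is independent of the unrequested files, \eqref{eq:sec} holds.

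\emph{Persistence.} The pair $(Z_k,\cF_{\cB})$ is a function of the keys, of $T_{\cB}$, and of the shares $T_n^{\cL}$ with $n\notin\cB$ and $\cL\ni k$. These are jointly independent of $W_{[N]\setminus\cB}$, which gives \eqref{eq:per}.

For $t=K-1$ we have $u=1$, $\mathbf g_{\cL}=1$ and $\Phi_k(N,\dots,N)=S_{[K]}$. The only set $\cV$ contains every user, so the arguments above do not use the key as a mask. We may set $S_{[K]}=0$, and the memory falls to $(N-1)(K-1)$.

Finally, splitting the files and running independent schemes on the parts preserves \eqref{eq:dec}--\eqref{eq:per}. The whole curve through \eqref{eq:points} is therefore achievable.

\section{Converse Proofs}\label{sec:conv}

Throughout this section $t\in[K-1]$ and $\ell=K-t$. We put
\[
C_t=t\ell-\frac{t(t+1)}2(R-1),\qquad Q=\frac{\ell(\ell+1)}2 .
\]
In this notation \eqref{eq:facet} reads $M-1\ge(N-1)C_t/Q$.

\subsection{Two tools}

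The first lemma collects known facts about a single delivery \cite{FLK,FLK3}.

\textit{Lemma 1 (one delivery):}
Let $d_k=n$ in a secure scheme. Then
\begin{equation}\label{eq:l1a}
H(X_{\bd}\mid Z_k,W_n)\le R-1 .
\end{equation}
If some user requests a different file in $\bd$, then also
\begin{equation}\label{eq:l1b}
I(Z_k;X_{\bd}\mid W_n)=I(Z_k;X_{\bd},W_n)\ge1 .
\end{equation}

\begin{IEEEproof}
Applying \eqref{eq:sec} to a demand in which user $k$ requests another file gives $I(W_n;Z_k)=0$. With \eqref{eq:dec}, this yields $H(X_{\bd}\mid Z_k,W_n)=H(X_{\bd}\mid Z_k)-1$, and hence \eqref{eq:l1a}. It also gives the equality in \eqref{eq:l1b}. If some user does not request $W_n$, then $I(W_n;X_{\bd})=0$ by \eqref{eq:sec}. Therefore $I(Z_k;X_{\bd},W_n)\ge I(Z_k;W_n\mid X_{\bd})=1$.
\end{IEEEproof}

The second lemma is the core of all our converses. It involves no security assumption.

\textit{Lemma 2 (staircase inequality):}
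Let $Y_{[t]}$, $U_{[\ell]}$, $A_{[\ell]}$ and $Z_{[K]}$ be random variables such that
\begin{enumerate}
\item[(i)] $U_n$ is a function of $(Y_m,Z_{m+n-1})$ for all $m\in[t]$ and $n\in[\ell]$;
\item[(ii)] $(A_n,U_n)$ is a function of $A_{n-1}$ for all $n\in[2:\ell]$.
\end{enumerate}
Then
\begin{equation}\label{eq:stair}
\sum_{m=1}^t\sum_{n=1}^{\ell}H(U_n\mid Z_{m+n-1},A_n)\le\sum_{n=1}^{\ell}I(Y_{[t]};Z_{t+n}\mid A_n)+\sum_{m=1}^tH(Y_{[m]}\mid Z_{m+\ell},A_\ell).
\end{equation}

\begin{IEEEproof}
See Appendix \ref{app:stair}.
\end{IEEEproof}

When $N\ge\ell+1$, define the \emph{staircase deliveries} $Y_1,\dots,Y_t$ as follows. In $Y_m$, users $m,m+1,\dots,m+\ell-1$ request files $1,2,\dots,\ell$, in this order, and all other users request file $N$. Condition (i) then holds with $U_n=W_n$. Moreover, user $m+\ell$ requests file $N$ in each of $Y_1,\dots,Y_m$. So in a secure scheme, if $A_\ell$ determines $W_N$, then \eqref{eq:l1a} gives
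\begin{equation}\label{eq:rterm}
\sum_{m=1}^tH(Y_{[m]}\mid Z_{m+\ell},A_\ell)\le\frac{t(t+1)}2(R-1).
\end{equation}

\subsection{Converse proof of Theorem 2}\label{sec:c2}

For $b\in[N]$, let $h(b)$ be the average of $I(Z_k;\cF_{\cB})$ over all users $k$ and all sets $\cB$ of size $b$. Then $h(N)\le M$. Conditions \eqref{eq:dec}--\eqref{eq:per} are unchanged when files or users are relabeled. Any inequality derived from them can thus be averaged over all relabelings, and this replaces each $I(Z_k;\cF_{\cB})$ by $h(|\cB|)$.

\subsubsection{Motivating example $N=K=4$ and $t=2$}
Here $Y_1=X_{(1,2,4,4)}$ and $Y_2=X_{(4,1,2,4)}$. Take $A_2=(W_4,X_{(2,4,4,4)})$ and $A_1=\cF_{\{2,3,4\}}$. The four terms on the left of \eqref{eq:stair} equal $1$, by \eqref{eq:sec} for $n=2$ and by \eqref{eq:per} for $n=1$. Using \eqref{eq:rterm} and then \eqref{eq:l1b},
\begin{align*}
4-3(R-1)&\le I(Y_{[2]};Z_4\mid A_2)+I(Y_{[2]};Z_3\mid A_1)\\
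&\le\big[I(Z_4;\cF_{\{1,2,4\}})-1\big]+\big[I(Z_3;\cF_{[4]})-I(Z_3;\cF_{\{2,3,4\}})\big].
\end{align*}
After averaging, the right side is $[h(3)-1]+[h(4)-h(3)]\le M-1$. Hence $M+3R\ge8$, which is tight at $(2,2)$ and $(4,4/3)$. File $3$ is not requested in $Y_1$ or $Y_2$. It was put into $A_1$ so that the two brackets would telescope.

\subsubsection{General proof of \eqref{eq:facet}}
Define $\varphi(0)=1$ and $\varphi(s)=h(s+1)$ for $s\in[N-1]$.

\textit{Lemma 3 (interval inequality):}
Let $0\le s_\ell<s_{\ell-1}<\dots<s_1$ be integers with $s_n+n\le N-1$ for all $n$. If $\ell=1$, assume also that $s_1\ge1$. Then every persistently secure scheme satisfies
\begin{equation}\label{eq:interval}
\sum_{n=1}^{\ell}\big[\varphi(s_n+n)-\varphi(s_n)\big]\ge C_t .
\end{equation}

\begin{IEEEproof}
Put $e_n=s_n-(\ell-n)$. The hypotheses give $0\le e_\ell\le\dots\le e_1\le N-1-\ell$. Define
\[
\cB_n=[n+1:\ell+e_n]\cup\{N\}.
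\]
Then $|\cB_n|=s_n+1$, $\cB_n\cap[n]=\emptyset$, and $\cB_n\cup\{n\}\subseteq\cB_{n-1}$ for $n\ge2$.

Let $A_n=\cF_{\cB_n}$, with one exception. If $s_\ell=0$, which requires $\ell\ge2$, let $A_\ell=(W_N,X^*)$, where $X^*=X_{(\ell,N,\dots,N)}$. Since $X^*$ is part of $\cF_{\cB_{\ell-1}}$, condition (ii) of Lemma 2 holds in all cases. We apply that lemma to the staircase deliveries.

If $A_n=\cF_{\cB_n}$, then $n\notin\cB_n$ and \eqref{eq:per} give
\begin{equation}\label{eq:uterm}
H(W_n\mid Z_{m+n-1},A_n)=1 .
\end{equation}
In the exceptional case, user $m+\ell-1\ge2$ requests file $N$ in $X^*$. It can decode $W_N$, so \eqref{eq:uterm} follows from \eqref{eq:sec}. The left side of \eqref{eq:stair} is therefore $t\ell$.

Both $A_n$ and $Y_{[t]}$ are functions of $\cF_{\cB_n\cup[n]}$. Combining \eqref{eq:stair} with \eqref{eq:rterm}, we get
\[
C_t\le\sum_{n=1}^{\ell}\big[I(Z_{t+n};\cF_{\cB_n\cup[n]})-I(Z_{t+n};A_n)\big].
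\]
Now average over relabelings. The first term in the bracket becomes $h(s_n+n+1)=\varphi(s_n+n)$. The second becomes $\varphi(s_n)$ if $s_n\ge1$. In the exceptional case the second term is $I(Z_K;X^*,W_N)$, which is at least $1=\varphi(0)$ by \eqref{eq:l1b}.
\end{IEEEproof}

If $N-1=Q$, intervals of lengths $\ell,\ell-1,\dots,1$ tile $[0,N-1]$, and \eqref{eq:interval} telescopes as in the example. For larger $N$ we use a fractional tiling.

\textit{Lemma 4 (fractional tiling):}
Let $P\ge Q$ be an integer, let $\varphi:[0:P]\to\mathbb R$, and let $C\in\mathbb R$. Suppose that $\sum_{n=1}^{\ell}[\varphi(s_n+n)-\varphi(s_n)]\ge C$ for all integers $0\le s_\ell<\dots<s_1$ with $s_n+n\le P$ for every $n$. Then $\varphi(P)-\varphi(0)\ge PC/Q$.

\begin{IEEEproof}
See Appendix \ref{app:tile}.
\end{IEEEproof}

For $t\le K-2$ and $N-1\ge Q$, Lemmas 3 and 4 with $P=N-1$ give
\[
M-1\ge\varphi(N-1)-\varphi(0)\ge\frac{(N-1)C_t}Q ,
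\]
which is \eqref{eq:facet}.

\subsubsection{Proof of \eqref{eq:last}}
Now let $t=K-1$ and $\ell=1$. Lemma 3 gives
\begin{equation}\label{eq:step}
h(b+1)-h(b)\ge C_{K-1},\qquad b\in[2:N-1].
\end{equation}
It remains to bound $h(2)$. The argument is close to the high-memory bounds in \cite{FLKpriv,FLK3}. In $Y_m$, user $m$ requests file $1$ and all others request file $N$. For $m\in[2:K-1]$,
\begin{align*}
H(Y_m\mid Y_{[m-1]},W_N)&\ge H(W_1\mid Y_{[m-1]},W_N,Z_m)\\
&\ge H(W_1\mid Y_1,W_N,Z_m)-H(Y_{[2:m-1]}\mid W_N,Z_m)\\
&\ge1-(m-2)(R-1).
\end{align*}
The first step uses \eqref{eq:dec}, and the last uses \eqref{eq:sec} and \eqref{eq:l1a}. Also $H(Y_m\mid Y_{[m-1]},W_N,Z_K)\le R-1$ by \eqref{eq:l1a}, and $I(Z_K;Y_1\mid W_N)\ge1$ by \eqref{eq:l1b}. The chain rule now gives
\begin{align*}
I(Z_K;\cF_{\{1,N\}})&\ge I(Z_K;Y_{[K-1]}\mid W_N)\\
&\ge1+\sum_{m=2}^{K-1}\big[1-(m-1)(R-1)\big]=C_{K-1}+(K-1)(R-1).
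\end{align*}
Averaging gives the same bound on $h(2)$. Adding \eqref{eq:step} over $b$, we obtain
\[
M\ge(N-1)C_{K-1}+(K-1)(R-1),
\]
which is \eqref{eq:last}. This proves Theorem 2, and with it Theorem 1.

\subsection{Converse proof of Theorem 3}\label{sec:c3}

For $j\in[0:N-1]$, let $c_j$ be the average of $I(W_n;Z_k\mid W_{\cB})$ over all $k$, all $\cB$ of size $j$, and all $n\notin\cB$. The files are independent, so $c_0\le\dots\le c_{N-1}$. By the chain rule, $\sum_jc_j\le M$. In particular, $R\ge1-c_0\ge1-M/N$ by \eqref{eq:dec}, which is \eqref{eq:man} for $t=K$. For $t\in[K-1]$ we apply Lemma 2 to the staircase deliveries.

\emph{Case (b).} Take $A_n=(W_{[n+1:\ell]},W_N)$. After averaging over relabelings, the three kinds of terms in \eqref{eq:stair} behave as follows.
\begin{itemize}
\item The term $H(W_n\mid Z_{m+n-1},A_n)$ becomes $1-c_{\ell-n+1}$.
\item Given $A_n$, the tuple $Y_{[t]}$ is a function of $W_{[n]}$. Hence $I(Y_{[t]};Z_{t+n}\mid A_n)\le I(W_{[n]};Z_{t+n}\mid A_n)$, and the right side becomes $c_{\ell-n+1}+\dots+c_\ell$.
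\item By \eqref{eq:dec}, $H(Y_{[m]}\mid Z_{m+\ell},A_\ell)\le m\big(R-H(W_N\mid Z_{m+\ell})\big)$, and the right side becomes $m(R-1+c_0)$.
\end{itemize}
Collecting terms, with $w_0=t(t+1)/2$ and $w_j=t+j$ for $j\in[\ell]$,
\begin{equation}\label{eq:weights}
\frac{t(t+1)}2R\ \ge\ \frac{t(2K-t+1)}2-\sum_{j=0}^{\ell}w_jc_j .
\end{equation}
The $w_j$ are positive integers with sum $w=K(K+1)/2\le N$. List $c_0,\dots,c_\ell$ in order, repeating $c_j$ exactly $w_j$ times. The entry in position $i\in[0:w-1]$ has index at most $i$, so it is at most $c_i$. Therefore
\[
\sum_{j=0}^{\ell}w_jc_j\le c_0+\dots+c_{w-1}\le\frac{wM}N ,
\]
and \eqref{eq:man} follows.

\emph{Case (a).} Here $I(W_n;Z_k\mid W_{\cB})=H(Z_{k,n})$ for every $\cB\not\ni n$. So all the $c_j$ are equal, and they are at most $M/N$. Take $A_n=W_{[n+1:N]}$. Given $A_n$, the tuple $Y_{[t]}$ is again a function of $W_{[n]}$, whatever the delivery. The three estimates above therefore hold, and so does \eqref{eq:weights}. Since $\sum_jw_jc_j\le wM/N$, we get \eqref{eq:man}.

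\subsection{Converse proof of Theorem 4}\label{sec:c4}

Let $R\in[R_t,R_{t-1}]$, so that $C_t\ge0$. Put $G=\lfloor(N-1)/\ell\rfloor$, and let $U_1,\dots,U_\ell$ be disjoint groups of $G$ files that exclude $W_N$. Let $Y_m$ consist of $G$ staircase deliveries, where the $g$th one uses the $g$th file of each group. The right side of \eqref{eq:rterm} is then multiplied by $G$.

First let $\ell\ge2$. Let $X^*$ be a delivery in which user $1$ requests a file of $U_\ell$ and all others request file $N$. Take $A_n=(W_N,X^*,U_{[n+1:\ell]})$. User $1$ occurs on the left of \eqref{eq:stair} only for $n=1$. Thus, in each term there, the file that the user requests in $X^*$ is part of $A_n$, and the term equals $G$ by \eqref{eq:sec}. By \eqref{eq:l1b},
\[
I(Y_{[t]};Z_{t+n}\mid A_n)\le H(Z_{t+n}\mid W_N,X^*)\le M-1 .
\]
Lemma 2 now gives $\ell(M-1)\ge GC_t$. Since $N-1\ge\ell(\ell-1)$, we have $G\ge\ell-1$, and hence $G(\ell+1)\ge G\ell+\ell-1\ge N-1$. Therefore
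\[
M-1\ge\frac{(N-1)C_t}{2Q}=\frac{\bar M(R)-1}2 .
\]

For $\ell=1$, take $A_1=W_N$. Each term on the left of \eqref{eq:stair} equals $N-1$ by \eqref{eq:sec}, so $M\ge(N-1)C_{K-1}$. On this segment $(K-1)(R-1)\le1$. It follows that $\bar M(R)-1\le(N-1)C_{K-1}$ and that $(N-1)C_{K-1}\ge(N-1)(K-2)/2\ge2$. Hence $M-1\ge\frac12(N-1)C_{K-1}\ge\frac12(\bar M(R)-1)$.

\section{Conclusion}\label{sec:concl}

We determined the exact memory-rate tradeoff of persistently secure coded caching for all $K\ge3$ and $N\ge1+K(K-1)/2$, with no restriction on the coding. The staircase inequality behind this result also makes the MAN scheme exactly optimal in two broad classes of coded schemes. Persistence enters the converse only through \eqref{eq:uterm}. Whether it can be dropped for $K\ge4$ remains open, as does the low-memory part of the tradeoff for smaller libraries. In the range of Theorem 1, any secure scheme below our curve would have to leak information about an unrequested file when its placement is reused.

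\appendices

\section{Proof of Lemma 2}\label{app:stair}

For $m\in[0:t]$ and $n\in[\ell]$, define
\[
f(m,n)=H(Y_{[m]}\mid A_n),\qquad g(m,n)=H(Y_{[m]}\mid Z_{m+n},A_n).
\]
Thus $f(0,n)=g(0,n)=0$. We also set $g(m,0)=0$. Fix $m\in[t]$ and $n\in[\ell]$, and let $k=m+n-1$. Then
\begin{subequations}
\begin{align}
f(m,n)-f(m-1,n)&\ge H(Y_m\mid Y_{[m-1]},Z_k,A_n)\label{eq:a1}\\
&=H(Y_{[m]}\mid Z_k,A_n)-g(m-1,n)\notag\\
&=H(U_n\mid Z_k,A_n)+H(Y_{[m]}\mid Z_k,A_n,U_n)-g(m-1,n)\label{eq:a2}\\
&\ge H(U_n\mid Z_k,A_n)+g(m,n-1)-g(m-1,n).\label{eq:a3}
\end{align}
\end{subequations}
Here \eqref{eq:a1} holds because conditioning reduces entropy, and \eqref{eq:a2} uses (i). Step \eqref{eq:a3} uses (ii) if $n\ge2$, and nonnegativity of entropy if $n=1$. Note that $g(m,n-1)$ and $g(m-1,n)$ are both defined through the cache $Z_k$.

Sum over all $m\in[t]$ and $n\in[\ell]$. The left side telescopes to $\sum_nf(t,n)$. On the right, the terms $g(m,n)$ with $m<t$ and $n<\ell$ cancel, which leaves
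\[
\sum_{n=1}^{\ell-1}g(t,n)-\sum_{m=1}^{t-1}g(m,\ell)=\sum_{n=1}^{\ell}g(t,n)-\sum_{m=1}^{t}g(m,\ell).
\]
Since $f(t,n)-g(t,n)=I(Y_{[t]};Z_{t+n}\mid A_n)$, rearranging gives \eqref{eq:stair}.

\section{Proof of Lemma 4}\label{app:tile}

Let $\lambda=P/Q\ge1$. Place one unit of divisible mass at site $0$ of the integer line. Run phases $n=\ell,\ell-1,\dots,1$, each of duration $\lambda$. During phase $n$, mass is removed at unit speed from the leftmost occupied site and deposited $n$ sites to its right. Let $s_n(x)$ be the leftmost occupied site at time $x\in[0,\lambda)$ of phase $n$.

The leftmost occupied site holds at most one unit and receives no new mass. It therefore moves strictly to the right over any time span of length $\lambda$. In particular,
\[
0\le s_\ell(x)<s_{\ell-1}(x)<\dots<s_1(x)\qquad\text{for every }x\in[0,\lambda).
\]

We claim that at the end of phase $n$ all the mass lies within distance $n$ of the leftmost occupied site. Mass moved during the phase landed $n$ sites beyond a site that was leftmost at the time, so it satisfies the claim. Any other mass was within distance $n+1$ of the leftmost site when the phase began, by induction (trivially so in the first phase). The leftmost site has since advanced, so this mass satisfies the claim too.

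After the last phase, the mass thus occupies at most two adjacent sites. Its center is at $\lambda(1+\dots+\ell)=P$, which is an integer, so all of it lies at $P$. Mass moves only to the right, and hence $s_n(x)+n\le P$ for all $n$ and $x$. The hypothesis of the lemma therefore applies to $(s_1(x),\dots,s_\ell(x))$ for every $x$. Tracking the mass-weighted sum of $\varphi$ through the process gives
\[
\varphi(P)-\varphi(0)=\int_0^\lambda\sum_{n=1}^{\ell}\big[\varphi(s_n(x)+n)-\varphi(s_n(x))\big]\,dx\ \ge\ \lambda C .
\]

\end{document}
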